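# A short proof of the Adams–Vogan formulas for twisted Hecke modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Vogan determined the action of the Lusztig–Vogan twisted Hecke algebra on extended parameters at regular integral infinitesimal character. The difficulty lies in the signs. We give a short proof in which one formula gives the signs of all Cayley transforms. It comes from a character of the fundamental group of a Levi subgroup.

## 1. Introduction

Lusztig and Vogan [LV] attach a Hecke module to a real reductive group with an involution δ. They compute the action of the generators in thirty cases, which are also listed in [A]. A δ-fixed representation has two extensions to the extended group, whose classes differ by a sign. The formulas of [LV] hold for suitable choices of extensions, and these choices depend on the generator.

Adams and Vogan [AV] introduced *extended parameters*, which single out an extension. Their main theorem, at the end of [AV, §9], gives the action with all its signs at every regular integral infinitesimal character. Their proof is the only one I know. It starts from the thirty formulas and treats most of them as direct translations. Types 2i12 and 2r21 need a reduction to normal form. Types 2Ci and 2Cr need a Hochschild–Serre reduction, lowest $K$-types of principal series of $SL_2(\mathbb C)$, and a long sign computation.

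**What is new.** We prove the theorem in the same generality from a single sign formula, (3) below. This formula needs no normal forms and holds for all choices of the auxiliary data. The thirty cases become eight. The proof uses neither the case formulas of [LV] nor the lemmas of [AV]. Its inputs are the standard geometric description of the module, basic properties of Tits lifts, and the orbits of symmetric subgroups on the flag varieties of $SL_2$, $SL_2^2$ and $SL_3$. Twisted duality follows in a few lines (§7).

The February 2015 statement in [AV] lacks a sign in some rows, so what we prove is its corrected form. Section 6 recovers the tables and shows by example that the correction is necessary. Adams and Vogan issued errata [AV2], of which I have seen only the opening. As I recall, the errata and M. van Leeuwen's `atlas` code correct such signs by a quotient of the scalars $z(E)$ defined below. Our sign equals that quotient in the rows concerned, and I claim no priority for the correction.

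Computing on fibres of the flag variety is the method of [LV]; see [D] for a recent monodromic version without δ. The character in Lemma 2 is modelled on Langlands' construction of characters from the centre of the dual group.

## 2. Definitions and statement

### 2.1 Parameters

Let $G$ be a connected complex reductive group with a pinning $(B,H,\{X_\alpha\})$ and commuting pinned involutions $\xi_0,\delta$. Let $X^*,X_*$ be the character and cocharacter lattices of $H$. Write $e(v)=\exp(2\pi i v)$, in $G$ or in any covering group under discussion. An involution of $\mathfrak h$ and its transpose are denoted by the same letter. For a weight $\mu$ and a coweight $m$, put $\mu_\alpha=\langle\mu,\alpha^\vee\rangle$ and $m_\alpha=\langle\alpha,m\rangle$.

The Tits lifts $\sigma_w$ are compatible with pinned automorphisms and multiply when lengths add. Also $\operatorname{Ad}(\sigma_w)X_\alpha=X_{w\alpha}$ when $\alpha$ and $w\alpha$ are simple [S, §9.3].

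Fix δ-fixed, regular, dominant, integral elements $\gamma\in\mathfrak h^*$ and $g\in\mathfrak h$. A *parameter* is a triple $p=(\theta,\mu,m)$, where $\theta=w\xi_0$ is an involution of $H$ commuting with δ, and
$$\mu\in\gamma-\rho+X^*,\quad \theta\mu=-\mu,\qquad m\in g-\rho^\vee+X_*,\quad \theta m=m.$$
The coordinates of [AV] are $\lambda=\gamma-\rho-\mu$ and $\ell=g-\rho^\vee-m$. The parameter determines the character $\lambda$ of $H^\theta$ and the strong involution
$$\xi_p=e\big((m+\rho^\vee)/2\big)\,\sigma_w\xi_0 .$$
Two parameters with the same θ are *equivalent* if $\mu'-\mu\in(1-\theta)X^*$ and $m'-m\in(1+\theta)X_*$.

Call $p$ *fixed* if it is equivalent to $\delta p$, that is, if there are $\tau\in X^*$ and $t\in X_*$ with
$$(1-\delta)\mu=(1-\theta)\tau,\qquad (1-\delta)m=(1+\theta)t .$$
Then $E=(p,\tau,t)$ is an *extended parameter* over $p$. Put
$$Q(E)=\langle\tau,(1-\delta)m\rangle .$$
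The centralizer of $\xi_p$ in $H\rtimes\langle\delta\rangle$ is generated by $H^\theta$ and $e(t/2)\delta$. By definition, $E$ specifies the extension $\Lambda_E$ of λ whose value at $e(t/2)\delta$ is $z(E)=i^{Q(E)}(-1)^{\langle\lambda,t\rangle}$.

### 2.2 The module

Let $o$ be the point of the flag variety opposite to $B$. For a strong involution ξ, let $K$ and $K^+$ be its centralizers in $G$ and $G\rtimes\langle\delta\rangle$. Equivariance will refer to their preimages in $\widetilde G\rtimes\langle\delta\rangle$, where $\widetilde G$ is the universal cover. There $\gamma-\rho$ exponentiates to a character of the Cartan subgroup, which we extend trivially on δ. Its line bundle removes the twist from Beilinson–Bernstein localization. If $\gamma-\rho\in X^*$, no cover is needed.

We recall the standard classification [AdC, M]. Take $\xi=\xi_p$. The stabilizer of $o$ in $K^+$ is the product of its part in $H\rtimes\langle\delta\rangle$ and a connected unipotent group. The parameter $p$ corresponds to the equivariant local system $\mathcal L_p$ on $K\cdot o$ with stalk character $e(v)\mapsto e^{-2\pi i\langle\mu,v\rangle}$. Two pairs $(\xi_p,\mathcal L_p)$ are $G$-conjugate exactly when the parameters are equivalent. We identify conjugate pairs.

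An extended parameter gives the extension $\mathcal L_E$ with stalk character $\Lambda_Ee^{\rho-\gamma}$. This is the normalization of [AV, §§1, 9], where $\Lambda_E$ is read off from $\mathfrak n^{\rm op}$-homology. Indeed, the $(\gamma-\rho)$-weight spaces of that homology are canonically the derived geometric fibres at $o$ of the localization [M, Ch. 3, §2].

Extend local systems by zero, and record an equivariant sheaf by its trace function
$$[\mathcal L](\xi,y,k)=\operatorname{tr}(k,\mathcal L_y),\qquad k\in\widetilde G\delta\ \text{ fixing }\xi\text{ and }y,$$
extended to be invariant under conjugation. Write $[E]=[\mathcal L_E]$. The two extensions of $\mathcal L_p$ have opposite trace functions. Inequivalent fixed parameters give linearly independent functions. So the module $\mathcal M$ of [AV, §7] is the $\mathbb Z[q^{\pm1/2}]$-span of the $[E]$.

Writing $e(v)\delta=e(v-t/2)\cdot e(t/2)\delta$, we find that $t$ drops out:
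$$[E]\big(\xi_p,o,e(v)\delta\big)=i^{Q(E)}e^{-2\pi i\langle\mu,v\rangle}.\tag{1}$$

Fix a δ-orbit $\kappa=\{\alpha,\beta\}$ of simple roots, with $\beta=\delta\alpha$ possibly equal to α. Let $L$ be its Levi subgroup, and let $w_\kappa$ be the longest element of the Weyl group of $L$. Its length is $d\in\{1,2,3\}$. Put $\sigma=\sigma_{w_\kappa}$.

Let $Y_y$ be the fibre through $y$ of the projection to the partial flag variety of type κ. The operator $T_\kappa$ of [LV] is convolution with relative position $w_\kappa$, with $q$ recording weights. As in [AV], we use it over $\mathbb C$. The fibre $Y_y$ consists of $y$, the big cell, and cells which $k$ exchanges in pairs. So the definition reads
$$\big((T_\kappa+1)[\mathcal L]\big)(\xi,y,k)=\sum_{a,b}(-1)^aq^{b/2}\operatorname{tr}\big(k,\operatorname{gr}^W_bH^a_c(Y_y,\mathcal L)\big).\tag{2}$$

### 2.3 Types and transforms

If θα is not a root of $L$, then $p$ has type $C^+$ or $C^-$ according to the sign of θα. Otherwise $\theta\kappa=\pm\kappa$, because θ commutes with δ.

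- If $\theta\kappa=\kappa$, call $p$ *compact* when $\theta\alpha=\alpha$ and $m_\alpha$ or $m_\beta$ is odd. Otherwise call it *lower*.
- If $\theta\kappa=-\kappa$, call $p$ *nonparity* when $\theta\alpha=-\alpha$ and $\mu_\alpha$ or $\mu_\beta$ is odd. Otherwise call it *upper*.

For fixed $p$ the two parities agree, since $m_\alpha-m_\beta=2t_\alpha$ when $\theta\alpha=\alpha$, and $\mu_\alpha-\mu_\beta=2\tau_\alpha$ when $\theta\alpha=-\alpha$. A lower or upper parameter is *toral* if $d\le2$ and $\theta\alpha=\pm\alpha$.

Let $\bar\kappa$ be the sum of the elements of κ. Put $\Gamma=\mathbb Z\alpha+\mathbb Z\beta$ if $d\le2$, and $\Gamma=\mathbb Z\bar\kappa$ if $d=3$. Define $\bar\kappa^\vee$ and $\Gamma^\vee$ in the same way using coroots.

The *cross action* $E^\times$ is defined as follows. In types $C^\pm$, conjugate θ by $w_\kappa$ and apply $w_\kappa$ to $\mu,m,\tau,t$. In the lower toral case, replace $m$ by $m-\bar\kappa^\vee$. In the upper toral case, replace μ by $\mu-\bar\kappa$. In each case $Q(E^\times)=Q(E)$.

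A lower $p=(\theta,\mu,m)$ and an upper $p'=(\theta',\mu',m')$ are *Cayley transforms* of each other if
$$\theta'=w_\kappa\theta,\qquad \mu'-\mu\in\Gamma,\qquad m'-m\in\Gamma^\vee.$$
Every lower parameter has such transforms:

| Type | $\mu'$ | $m'$ |
|---|---|---|
| toral | any element of $\mu+\Gamma$ | $m-\frac12\sum_{a\in\kappa}m_aa^\vee$ |
| 2Ci: $d=2$, $\theta\alpha=\beta$ | $s_\alpha\mu$ | $s_\alpha m$ |
| 3i: $d=3$, $\theta\alpha=\alpha$ | $\mu$ | $m-\frac12(m_\alpha+m_\beta)\bar\kappa^\vee$ |
| 3Ci: $d=3$, $\theta\alpha=\beta$ | $\mu-j\bar\kappa$, with $j\equiv\mu_\alpha \bmod 2$ | $m-m_\alpha\bar\kappa^\vee$ |

Interchanging μ with $m$, and roots with coroots, gives transforms for the upper types: toral, 2Cr, 3r and 3Cr respectively.

For extended parameters $E,E'$ over Cayley transforms of each other, in either order, put
$$\boxed{\,s(E,E')=i^{\,Q(E')-Q(E)+\langle\mu+\mu',\,(1-\delta)(m-m')\rangle}.\,}\tag{3}$$
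Let $C(E)=\sum s(E,E')[E']$, with one term for each equivalence class of fixed Cayley transforms of $p$. Here $E'$ is any extended parameter over any Cayley transform in that class.

**Theorem.** *We have $s(E,E')=s(E',E)=\pm1$, and each term of $C(E)$ is independent of the choices. The action of $T_\kappa$ is as follows.*

| Type | Names in [AV] | $T_\kappa[E]$ |
|---|---|---|
| $C^+$ | 1C+, 2C+, 3C+ | $[E^\times]$ |
| $C^-$ | 1C−, 2C−, 3C− | $(q^d-1)[E]+q^d[E^\times]$ |
| compact | 1ic, 2ic, 3ic | $q^d[E]$ |
| nonparity | 1rn, 2rn, 3rn | $-[E]$ |
| lower toral | 1i1, 1i2, 2i11, 2i12, 2i22 | $[E^\times]+C(E)$ |
| upper toral | 1r1, 1r2, 2r11, 2r21, 2r22 | $(q^d-1)([E]+C(E))-[E^\times]$ |
| other lower | 2Ci, 3Ci, 3i | $q[E]+(q+1)C(E)$ |
| other upper | 2Cr, 3Cr, 3r | $(q^d-q-1)[E]+(q^d-q)C(E)$ |

## 3. The first four rows

Put $\xi=\xi_p$ and $Y=Y_o$, the flag variety of $L$. By (2) and invariance, it suffices to check the formulas at points of $Y$. Let $\mathcal K$ be the stabilizer of ξ and $Y$ in $\widetilde G\rtimes\langle\delta\rangle$, and let $\mathcal K_0=\mathcal K\cap\widetilde G$. The letter $k$ will denote an element of $\mathcal K\setminus\mathcal K_0$. Each $K$-orbit meeting $Y$ meets it in one $\mathcal K_0$-orbit.

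For a $k$-stable subvariety $V\subset Y$, let $|V|_k$ be the right side of (2) for the constant sheaf on $V$. This is additive in $V$, and pieces exchanged by $k$ contribute zero. Thus
$$|\mathbb A^n|_k=q^n,\qquad |\mathbb P^1|_k=1+q,\qquad |Y|_k=1+q^d.$$

For a locally constant character χ of $\mathcal K$, let $\mathbb C_\chi$ be the constant sheaf on $Y$ with action through χ. If $\mathcal L|_Y$ equals $\mathbb C_\chi$ on $V$ and vanishes elsewhere, then
$$\big((T_\kappa+1)[\mathcal L]\big)(\xi,y,k)=\chi(k)\,|V|_k\qquad(y\in Y).\tag{4}$$

**Types $C^\pm$.** Let $E$ have type $C^+$. Then θ sends the positive roots of $L$ to positive roots outside $L$, so lengths add in $w_\kappa\cdot w\cdot\xi_0(w_\kappa)$. We also have $\sigma^2=e(\rho_L^\vee)$, $\sigma^4=1$ and $w_\kappa\rho^\vee=\rho^\vee-2\rho_L^\vee$. Hence
$$\sigma^{-1}\xi_p\sigma=e\big((w_\kappa m+\rho^\vee)/2\big)\,\sigma\,\sigma_w\,\xi_0(\sigma)\,\xi_0=\xi_{p^\times}.$$
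Since σ commutes with δ, formula (1) gives
$$[E^\times](\xi,\sigma o,k)=[E](\xi,o,k)\qquad\text{for }k=e(v)\delta\in\mathcal K.\tag{5}$$

Let $P$ be the stabilizer of $Y$ in $G$. The image of $P\cap\xi P\xi^{-1}$ in $L$ is the negative Borel subgroup, so $\mathcal K$ fixes $o$. For each negative root $a$ of $L$, the vector $X_a+\operatorname{Ad}(\xi)X_a$ lies in $\mathfrak k\cap\mathfrak p$ and projects to $X_a$. So the $\mathcal K_0$-orbits in $Y$ are the Bruhat cells.

Let χ be the character of $\mathcal K$ on the stalk of $\mathcal L_E$ at $o$. By (5), $\mathbb C_\chi$ restricts to $\mathcal L_{E^\times}$ on the big cell. Now (4) gives
$$(T_\kappa+1)[E]=[E]+[E^\times],\qquad (T_\kappa+1)[E^\times]=q^d([E]+[E^\times]).$$
Every extended parameter of type $C^-$ is such an $E^\times$, so both rows follow.

**Compact type.** Here $\sigma_w\xi_0$ fixes $X_\alpha$ and $X_\beta$, and both roots take the value 1 on $e((m+\rho^\vee)/2)$. So ξ centralizes the derived group of $L$, and $Y$ is one orbit. As $Y$ is simply connected, (4) applies with $V=Y$ and gives the row.

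**Nonparity type.** The fixed group of ξ in the root $SL_2$ of α is $SO_2$. The orbit meets the α-line through $o$ in $SO_2/\{\pm1\}\cong\mathbb C^\times$. The element $-1=e(\alpha^\vee/2)$ acts on the stalk by $(-1)^{\mu_\alpha}=-1$. So the monodromy on $\mathbb C^\times$ is $-1$, and the cohomology vanishes. The direct image along α-lines is therefore zero, and so is (2).

## 4. The sign lemma

Fix Cayley transforms $p$ (lower) and $p'$ (upper), not necessarily δ-fixed. Put $\xi=\xi_p$. Let $\widetilde L=\mathfrak z\times L_{\rm sc}$ be the universal cover of $L$, where $L_{\rm sc}$ is $SL_2$, $SL_2^2$ or $SL_3$.

Since ξ normalizes $L$, the stabilizer of $Y$ in $K^+$ is the product of its part in $L\rtimes\langle\delta\rangle$ and a connected unipotent group acting trivially on $Y$. We therefore replace $\mathcal K$ by the stabilizer of ξ in $\widetilde L\rtimes\langle\delta\rangle$, and $\mathcal K_0$ by $\mathcal K\cap\widetilde L$.

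The element $\eta=\sigma_w\xi_0$ commutes with δ. It acts on $L_{\rm sc}$ trivially if $\theta\alpha=\alpha$, and as δ if $\theta\alpha=\beta$. We have $\xi_p=x\eta$ and $\xi_{p'}=x'\eta$, where
$$x=e\big((m+\rho^\vee)/2\big),\qquad x'=e\big((m'+\rho^\vee)/2\big)\sigma .$$
Regard $x$ and $x'$ as elements of $\widetilde L$. Conjugation on $L\eta$ lifts to the action
$$(a\delta^j)*y=a\,\delta^j(y)\,\eta(a)^{-1}\qquad(a,y\in\widetilde L,\ j=0,1).$$

**Lemma 1.** *There is $u\in L_{\rm sc}$ with $x'=u*x$.*

*Proof.* The components in $\mathfrak z$ agree, because $m'-m\in\Gamma^\vee$. We compare the components in $L_{\rm sc}$, using the same letters for them.

Suppose $d\le2$. Put $D=\operatorname{diag}(i,-i)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The α-components of $x$ and $x'$ are $D^{m_\alpha+1}$ and $D^{m'_\alpha+1}J$, and likewise for β.

- If $\theta\alpha=\alpha$, then $m_\alpha$ and $m_\beta$ are even. All these matrices have trace zero, so they are conjugate in $SL_2$.
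- If $\theta\alpha=\beta\ne\alpha$, the orbit of a pair $(a,b)$ contains $(1,ba)$. We have $m_\beta=m_\alpha$ and $m'_\beta=-m'_\alpha$, so the two products $ba$ are $(-1)^{m_\alpha+1}$ and $(-1)^{m'_\alpha+1}$. They agree because $m'-m\in\Gamma^\vee$.

Suppose $d=3$. Then σ is the antidiagonal matrix with entries $1,-1,1$, and $\sigma^2=1$. Let the subscript $L$ denote projection to the span of the coroots of $L$; thus $\rho^\vee_L=\bar\kappa^\vee$.

- If $\theta\alpha=\alpha$, then $x^2=e(m_L)=e(m'_L)=x'^2$ is a scalar $c^2$ with $c^3=1$. Neither $x$ nor $x'$ is scalar. So both have eigenvalues $c,-c,-c$, and they are conjugate.
- If $\theta\alpha=\beta$, then $\eta(a)=\sigma\,{}^ta^{-1}\sigma$, so $(u*x)\sigma=u(x\sigma)\,{}^tu$. Here $x=\operatorname{diag}(\epsilon,1,\epsilon)$ with $\epsilon=\pm1$, and $x'\sigma=\operatorname{diag}(-1,1,-1)$. Thus $x\sigma$ and $x'\sigma$ are symmetric of determinant 1, hence congruent under $SL_3$. ∎

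**The orbits in $Y$.** Since $\theta'$ makes all positive roots of $L$ negative, $u^{-1}o$ lies in the open orbit $O\subset Y$. Define a closed $\mathcal K$-stable set $Z$ containing $o$ as follows.

In the toral case, $Y=(\mathbb P^1)^d$ and $L_{\rm sc}^\xi$ is the diagonal torus. Let $Z$ be its set of $2^d$ fixed points. For $d=2$, the complement of $Z\cup O$ has two pieces, according to which coordinate is torus-fixed. Each $k$ exchanges them.

In the other cases, let $Z\cong\mathbb P^1$ be the orbit of $o$. The classical orbit decompositions are these.

- For $(SL_2^2,SL_2)$, the only orbits are $Z$ and $O$.
- For $(SL_3,SO_3)$, there are two more. In one the point of the flag lies on the conic, and in the other the line is tangent to it.
- For $(SL_3,GL_2)$, there are four more. Two are closed, with α or β compact. Two have dimension two, with α or β real.

Since $k$ interchanges the two simple roots, it exchanges the additional orbits in pairs. In every case, then, $k$ has fixed points only in $Z\cup O$, and
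$$|O|_k=1+q^d-|Z|_k.\tag{6}$$

**Lemma 2.** *(a) There is a locally constant character $\chi_0$ of $\mathcal K_0$ such that $\mathbb C_{\chi_0}$ restricts to $\mathcal L_p$ on $\mathcal K_0\cdot o$ and to $\mathcal L_{p'}$ on $O$. It is determined by $\mathcal L_{p'}$.*

*(b) If $E'$ lies over $p'$, then $\chi_0$ has a unique extension χ to $\mathcal K$ with $\mathbb C_\chi|_O=\mathcal L_{E'}|_O$. If also $E$ lies over $p$, then $\mathbb C_\chi$ has trace function $s(E,E')[E]$ on $\mathcal K_0\cdot o$.*

*Proof.* Choose $\nu\in\mathfrak h^*$ with
$$\nu_\alpha,\nu_\beta\in2\mathbb Z,\qquad(1-\theta)\nu=2\mu,\qquad(1-\theta')\nu=2\mu'.$$

For $d\le2$, take $\nu=\mu+\mu'-\mu^\perp$, where $\mu^\perp$ is the common component of μ and $\mu'$ in the annihilator of $\Gamma^\vee$. This works because $\theta'=\theta$ on that annihilator and $\theta'=-\theta$ on the span of κ. The numbers $\nu_a=2\mu_a+(\mu'-\mu)_a$, for $a\in\kappa$, are even.

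For $d=3$, write $\mu'=\mu+n\bar\kappa$. If $\theta\alpha=\alpha$, then $\mu_\alpha=\mu_\beta=0$, and we take $\nu=\mu+2n\alpha$. If $\theta\alpha=\beta$, take $\nu=\mu'$.

The kernel of $e:\mathfrak h\to\widetilde L$ is the coroot lattice of $L$. So
$$\omega(e(v))=e^{-\pi i\langle\nu,v\rangle}$$
is well defined. It restricts to a character of the discrete central subgroup $\pi_1(L)=e(X_*)$.

For $h\in\mathcal K$, write $h*x=c(h)x$ with $c(h)\in\pi_1(L)$. The function $F=\omega\circ c$ is locally constant and is multiplicative on $\mathcal K_0$. The definition of $*$ gives
$$(e(v)\delta^j)*x=e\Big((1-\theta)v-\tfrac j2(1-\delta)m\Big)\,x .$$
The same holds with $x',\theta',m'$, since δ fixes σ. Write $i^a=e^{\pi ia/2}$. By Lemma 1 and the centrality of $\pi_1(L)$, whenever the arguments lie in $\mathcal K$ we have
$$\begin{aligned}
F\big(e(v)\delta^j\big)&=e^{-2\pi i\langle\mu,v\rangle}\;i^{\,j\langle\nu,(1-\delta)m\rangle},\\
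F\big(u^{-1}e(v)\delta^ju\big)&=e^{-2\pi i\langle\mu',v\rangle}\;i^{\,j\langle\nu,(1-\delta)m'\rangle}.
\end{aligned}$$

Taking $j=0$ shows that $\chi_0=F|_{\mathcal K_0}$ has the required restrictions. Since $O$ is connected, the stabilizer of $u^{-1}o$ meets every component of $\mathcal K$. This gives uniqueness in both (a) and (b).

For (b), let χ equal $F$ on $\mathcal K_0$ and $i^{Q(E')-\langle\nu,(1-\delta)m'\rangle}F$ on the other coset. By (1), χ restricts to the stalk character of $\mathcal L_{E'}$ on the stabilizer of $u^{-1}o$. That stabilizer meets every component, so χ is a character. At $o$ we obtain
$$\chi(e(v)\delta)=i^{\,Q(E')-Q(E)+\langle\nu,(1-\delta)(m-m')\rangle}\,[E](\xi,o,e(v)\delta).$$
If $d=2$, then ν and $\mu+\mu'$ agree on $\Gamma^\vee$. If $d\ne2$, then $(1-\delta)\Gamma^\vee=0$. So the factor is (3). ∎

The factor compares two extensions of one character, so it is $\pm1$. Interchanging $E$ and $E'$ negates the exponent in (3), so $s(E,E')=s(E',E)$. The lemma also describes each term of $C(E)$ and $C(E')$ intrinsically, which proves independence of the choices.

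## 5. The last four rows

We need two observations in the toral case.

First, conjugating $\xi_p$ by $\sigma_{s_\alpha}$ multiplies it by $e(-(m_\alpha+1)\alpha^\vee/2)$. As $m_\alpha$ is even, this amounts to replacing $m$ by $m-\alpha^\vee$. The same holds for β. Hence every point of $Z$ carries a Cayley transform of $p'$. It also follows that (5) holds for lower toral $E$, since $w_\kappa\mu=\mu$.

Second, $\xi_{p'}$ acts on each factor $\mathbb P^1$ through $DJ$, that is, by $z\mapsto1/z$. In these coordinates $Z=\{\pm1\}^d$. An element $e(v)\delta^j$ centralizing $\xi_{p'}$ multiplies the coordinates by the signs $a(e(v))$, for $a\in\kappa$, after exchanging them if $d=2$ and $j=1$. Consequently
$$|Z|_{e(v)\delta}=1+e^{2\pi i\langle\bar\kappa,v\rangle}.\tag{7}$$
Moreover, any $k$ that fixes a point of $Z$ fixes exactly that point and its antipode in $Z$.

**Upper rows.** Let $E'$ be upper, and take χ from Lemma 2. Apply part (a) to each Cayley transform of $p'$. It shows that their classes are exactly the restrictions of $\mathbb C_{\chi_0}$ to the $\mathcal K_0$-orbits in $Z$. Such a class is fixed exactly when its orbit is $\mathcal K$-stable. By part (b), $\mathbb C_\chi$ has trace function $[E']+C(E')$. Equations (4) and (6) now give the pointwise identity
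$$(T_\kappa+1)[E']=\big(1+q^d-|Z|_k\big)\big([E']+C(E')\big).$$

If $E'$ is not toral, the first factor is $q^d-q$. If $E'$ is toral, that factor is $q^d-1$ at points of $Z$. On $O$, equations (1) and (7) turn the right side into $q^d[E']-[E'^\times]$. This proves both upper rows.

**Lower rows.** Let $E$ be lower. Let $Z_0$ be the component of $o$ in $Z$, either a point or $\mathbb P^1$. Let $S$ be its stabilizer in $\mathcal K$, and put $S_0=S\cap\mathcal K_0$. On $Z_0$, the sheaf $\mathcal L_E$ is constant and is given by a character Λ of $S$. So (2) equals
$$|Z_0|_k\cdot\operatorname{tr}\big(k,\operatorname{Ind}_S^{\mathcal K}\Lambda\big),\tag{8}$$
where the first factor is read as 1 in the toral case.

In the nontoral case $S=\mathcal K$. In the toral case $\mathcal K_0/S_0$ embeds in $\{\pm1\}^d$. In either case, the induced representation restricts to $\mathcal K_0$ as the sum of all extensions of $\Lambda|_{S_0}$, each once. At least one extension exists by Lemma 2(a).

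These extensions are exactly the characters $\chi_0$ of the Cayley transforms of $p$. Indeed, in the toral case the second observation shows that varying $\mu'$ by Γ multiplies $\chi_0$ by every character of $\mathcal K_0/S_0$.

The element $k$ permutes the corresponding lines, and it preserves exactly those for which $p'$ is fixed. On such a line, Frobenius reciprocity shows that $\mathcal K$ acts by the extension of $\chi_0$ which agrees with Λ on $S$. By Lemma 2(b), the function (8) on $O$ is therefore $C(E)$ in the toral case and $(1+q)C(E)$ otherwise.

On $Z$, in the nontoral case, (8) is $(1+q)[E]$. In the toral case it is the sum of the values of $[E]$ at a point and at its antipode. The antipode commutes with $\mathcal K$ and takes $o$ to $\sigma o$, so by (5) this sum is $[E]+[E^\times]$. This proves both lower rows and completes the proof of the Theorem. ∎

## 6. The tables of Adams and Vogan

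This section only translates the Theorem into the notation of [AV].

**Equivalent parameters.** If $E,E'$ lie over equivalent parameters, then
$$[E']=i^{Q(E')-Q(E)}(-1)^{\langle\mu'-\mu,t\rangle+\langle\tau',m'-m\rangle}[E].\tag{9}$$
To see this, first change μ and evaluate (1) at $v=t/2$. Then write $m'-m=(1+\theta)b$ and conjugate by $e(b/2)$. This adds $(1-\delta)b/2$ to $v$, contributing $(-1)^{\langle(1-\theta)\tau',b\rangle}=(-1)^{\langle\tau',m'-m\rangle}$.

In particular, suppose $p$ is toral and equivalent to $p^\times$. Then $[E^\times]$ is $(-1)^{\langle\tau,\bar\kappa^\vee\rangle}[E]$ in the lower case and $(-1)^{\langle\bar\kappa,t\rangle}[E]$ in the upper case. This gives the diagonal terms in Table 5 of [AV].

**The transforms.** Our $E^\times$ is the cross action of Tables 2–4. Their Cayley entries $(\lambda_1,\ell_1)$ are those of §2.3.

In the lower toral case, the classes of transforms are indexed by $\Gamma/N$, where $N=\Gamma\cap(1-\theta')X^*$. Here $N=\Gamma$ for 1i1 and 2i11, $N=2\Gamma+\mathbb Z\bar\kappa$ for 2i12, and $N=2\Gamma$ for 1i2 and 2i22. The transform with $\mu'=\mu+r$ is fixed exactly when
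$$(1-\delta)r-\sum_{a\in\kappa}\tau_aa\in N,$$
since the left side is $(1-\delta)\mu'-(1-\theta')\tau$. This gives the tabulated parity conditions. The upper case is symmetric.

We read the tables with the following misprints corrected. In Table 5, the last coefficient for 2Cr is $q^2-q$, as in [AV, §9], and the last sign for 2r22 is $+$. Its repeated labels should be 1r1s, 3ic and 3rn. In Table 4, the labels 3r and 3Cr are interchanged. The 3i entry for $\tau_1$ should be $\tau-(\tau_\alpha+\tau_\beta)\alpha$, and dually for $t_1$ in 3r.

**The signs.** Let $E_1$ be a tabulated Cayley transform of $E$. Write $(1-\delta)(m-m_1)=n(\alpha^\vee-\beta^\vee)$, with $n=0$ unless $d=2$. The exponent in (3) is
$$\langle\tau_1-\tau,(1-\delta)m_1\rangle+n\langle\mu+\mu_1-\tau,\alpha^\vee-\beta^\vee\rangle.\tag{10}$$
The coordinate identities below come from pairing the equations of §2.1 with $\alpha,\beta$ or their coroots.

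1. *Real rows, 3Cr and 3Ci.* Here $\tau_1-\tau$ is δ-fixed, so the first term vanishes. For $d=2$, $\mu_1$ annihilates $\Gamma^\vee$ and $\tau_\alpha-\tau_\beta=\mu_\alpha-\mu_\beta$. So $s=1$, as in [AV].

2. *Type 2Ci.* Here $n=m_\alpha=m_\beta$ and $\tau_1=\tau-b\alpha$, with $b=(\tau_\alpha+\tau_\beta)/2$. Also $\tau_\alpha-\tau_\beta=-2\mu_\beta$. So (10) is $2bn$, and
$$s=(-1)^{(g_\alpha-\ell_\alpha-1)(\tau_\alpha+\tau_\beta)/2}.$$

3. *Type 2Cr.* Here $n=m_\alpha=-m_\beta=(t_\alpha-t_\beta)/2$, $\mu_\beta=\mu_\alpha$ and $\tau_\beta=-\tau_\alpha$. So (10) is $-2n(\mu_\alpha+\tau_\alpha)$, and
$$s=(-1)^{(\gamma_\alpha-\lambda_\alpha+\tau_\alpha-1)(t_\beta-t_\alpha)/2}.$$
These are the two signs of [AV, §9]. The 2Cr row undoes the 2Ci row, because in item 2 we have $\tau_{1,\alpha}+\mu_{1,\alpha}=-b$ and $t_{1,\alpha}+t_{1,\beta}=-2(t_\alpha+m_\alpha)$.

4. *Imaginary rows.* Here $t_1=t$. Since $Q(E)=2\langle\tau,t\rangle-\langle\mu,(1-\delta)t\rangle$,
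$$Q(E_1)-Q(E)=2\langle\tau_1-\tau,t\rangle-\langle\mu_1-\mu,(1-\delta)t\rangle.$$
The last term cancels the last term of (3). Both vanish for $d\ne2$. For $d=2$, use $\mu_\alpha=\mu_\beta=0$ and $n=t_\alpha=-t_\beta$. Thus
$$s=(-1)^{\langle\tau_1-\tau,t\rangle}=z(E_1)/z(E).\tag{11}$$

5. *The normal form of [AV, §8].* There $\mu,m,\tau,t$ have zero α- and β-coordinates. The parameters $E_0'$ and $F_0'$ use $m-\alpha^\vee$ and $\mu-\alpha$ respectively. Formula (10) gives
$$s(E_0,F_0)=s(E_0',F_0)=1,\qquad s(E_0',F_0')=-s(E_0,F_0').$$
After multiplying $[F_0']$ by (11), this is the sign matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of [AV]. Their general formula follows by (9).

**Corollary 1.** *The formulas of [AV, §§7–9] hold, provided each Cayley transform in an imaginary row is multiplied by the sign (11).*

This sign cannot be omitted. Take $G=PGL_2^2$ with $\xi_0=1$ and δ the swap, and set
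$$\gamma=\rho,\quad g=\rho^\vee,\quad \theta=1,\quad \mu=0,\quad m=\alpha^\vee,\quad t=(\alpha^\vee-\beta^\vee)/2.$$
The choices $\tau=0$ and $\tau=\alpha$ give $Q=0$ and $Q=2$, so their classes are opposite. Yet the 2i22 row assigns both the same two extended Cayley transforms, with $\tau_1=0$. Without (11), $T_\kappa$ would not be linear.

## 7. Duality

Interchange γ and $g$. Then $E^\vee=(-\theta,m,\mu,t,\tau)$ is an extended parameter for the dual group. Following [AV, §6], normalize $[E^\vee]$ by using $Q(E)$ in (1) in place of $Q(E^\vee)$. This changes the class only by a sign.

Let $l_\delta$ be the length function of the Coxeter group $W^\delta$, and put
$$h(\theta)=\Big\lfloor\tfrac12\big(l_\delta(w)+\dim(\mathfrak h^\delta)^{-\theta}\big)\Big\rfloor.$$
A twisted length of this kind is also used in [AAM].

**Corollary 2** ([AV, §11], with length taken to be $h$). *Set $\langle[E],[E^\vee]\rangle=(-1)^{h(\theta)}$, and make inequivalent parameters orthogonal. This pairing is well defined, and*
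$$\langle(q^d-1-T_\kappa)a,b\rangle=\langle a,T_{\kappa^\vee}b\rangle .$$

*Proof.* The dual form of (9) is (9) with $E$ and $E'$ interchanged, so the pairing is well defined.

We have $\langle\mu,(1-\delta)m\rangle=0$, since the two entries lie in opposite θ-eigenspaces. So the last term in (3) equals $\langle\mu',(1-\delta)m\rangle-\langle\mu,(1-\delta)m'\rangle$. It is even, because ν is even on $\Gamma^\vee$, and duality negates it. Thus duality preserves $s$.

Duality also preserves cross actions and Cayley transforms. It interchanges rows 1 and 2, rows 3 and 4, rows 5 and 6, and rows 7 and 8 of the Theorem. Finally, $h$ increases by one from $C^+$ to $C^-$ and from lower to upper. Comparing the paired rows gives the identity. ∎
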